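# DOUBLE AND MULTIPLE INTEGRALS FOR LERCH'S TRANSCENDENT: A CLASSIFICATION VIA RATIONAL MELLIN TRANSFORMS

Claude

*Autonomous unpublished manuscript*

ABSTRACT. Guillera and Sondow used Lerch's transcendent to evaluate the integral of $x^{u-1}y^{v-1}(-\ln xy)^s$ against the kernel $1/(1-xyz)$, and Zlobin extended their formulas to the unit cube. We determine, in every dimension, all measurable kernels that have such an evaluation, and we give the evaluation. Up to an elementary factor, they are the functions whose Mellin transform is rational. In dimension two they all come from one explicit formula, in which the third argument of Lerch's function is a matrix, and we find its exact half-plane of validity. We also classify the algebraic kernels, and the rational kernels on the square that have an evaluation for all large integer exponents. The latter include an infinite exceptional family.

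## Contents

1. Introduction
2. The Lerch Transcendent
3. Multiple Integrals
4. The Converse Theorem
5. Double Integrals and Hadjicostas's Formula
6. Algebraic and Rational Kernels

## 1. Introduction

We ask for which kernels $K$ the integral

$$(1)\qquad I_K(s,\mathbf u)=\int_{[0,1]^m}K(x)\,x_1^{u_1-1}\cdots x_m^{u_m-1}(-\ln x_1\cdots x_m)^s\,dx$$

can be evaluated by the Lerch transcendent $\Phi$.

For $m=2$, Guillera and Sondow [9, Theorem 3.1] proved that

$$(2)\qquad \int_0^1\!\!\int_0^1\frac{x^{u-1}y^{v-1}}{1-xyz}(-\ln xy)^s\,dxdy=\Gamma(s+1)\frac{\Phi(z,s+1,v)-\Phi(z,s+1,u)}{u-v}.$$

Their Theorem 4.1 inserts a factor $1-x$ and gains a larger half-plane in $s$. These formulas contain integrals of Beukers [2], Hadjicostas [10] and Sondow [19]. Zlobin [20] extended both to $m$ dimensions. Related evaluations and reductions are due to Sampedro [17], Glasser [8], Abel and Kushnirevych [1], and Kanungo and Schettler [11]. We know of no earlier converse.

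We first allow in the numerator any function $E$ with a rational Mellin transform (Theorem 3.1). This covers the formulas of Guillera–Sondow and Zlobin (Example 3.1). It also gives formulas in which the third argument of $\Phi$ is a nonlinear algebraic function of the exponents (Examples 3.2 and 3.3).

Our main result, Theorem 4.1, says that this generalization is complete. Suppose that, for each $\mathbf u$ in a set of positive measure, (1) is a finite combination of Lerch functions in the sense of (5), with parameters depending arbitrarily on $\mathbf u$. Then

$$K(x)=\frac{E(x)}{q(x_1\cdots x_m)(-\ln x_1\cdots x_m)^n},$$

with $E$ as above and $q$ a polynomial. No continuity of $K$ is assumed. For double integrals we make every $E$ explicit (Theorem 5.1), so that all evaluations derive from a matrix version of (2) (Theorem 3.2). Theorem 5.2 gives the exact half-plane. Theorem 6.1 lists the algebraic kernels. Theorem 6.2 shows exactly which further rational kernels appear on the square when the exponents are restricted to integers.

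Several tools are borrowed. Lemma 4.1 is a variant of the Bernstein–Siciak theorem on separate analyticity [18]. The Hankel argument in Theorem 4.1 goes back to Kronecker; compare Bladt and Nielsen [3], who treat lines through the origin. The first two steps in the proof of Theorem 5.1 are in essence A. Lax's analysis of hyperbolic polynomials in two variables [13]. Resolvents like those in (16) were introduced in probability by Kulkarni [12], and Peralta [15] has brought general rational Laplace transforms into Kulkarni's form. We need in addition that every diagonal entry be a convex combination of the exponents, which cannot always be achieved when $m\ge3$.

## 2. The Lerch Transcendent

For $\Re(\lambda)>0$, the series $\Phi(z,s,\lambda)=\sum_{k\ge0}z^k(k+\lambda)^{-s}$ continues holomorphically to $z\in\mathbf C-[1,\infty)$ and all $s$. At $z=1$ it is the Hurwitz zeta function. We have (see [6, section 1.11], [9, section 2])

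$$(3)\qquad \Gamma(s)\Phi(z,s,\lambda)=\int_0^\infty\frac{e^{-\lambda\tau}\tau^{s-1}}{1-ze^{-\tau}}\,d\tau\qquad(z\notin(1,\infty),\ \Re(s)>1),$$

$$(4)\qquad \Phi(z,s-1,\lambda)=\Big(\lambda+z\frac{\partial}{\partial z}\Big)\Phi(z,s,\lambda)\qquad(z\notin[1,\infty)).$$

Moving the path in (3) and using (4) continues $\Phi$ across the cut from above. For $z>1$ we use this boundary value.

A *Lerch sum* is a function of $s$ that equals, for large $\Re(s)$, a finite sum

$$(5)\qquad \sum_jA_j\,\Gamma(s+a_j)\,\Phi(z_j,s+b_j,\lambda_j)\qquad(a_j\in\mathbf Z;\ A_j,b_j,z_j\in\mathbf C;\ \Re(\lambda_j)>0).$$

Coefficients that are polynomials in $s$ are covered, by the functional equation of $\Gamma$. So are rescaled functions such as $2^{1-s}\Phi(z^2,s,\lambda/2)=\Phi(z,s,\lambda)+\Phi(-z,s,\lambda)$.

Let $\mathcal C$ be the positive real axis with finitely many small semicircular detours below it, including one at $\ln z$ if $z>1$. For large $\Re(s)$,

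$$(6)\qquad \int_{\mathcal C}\tau^{s-1}e^{-\lambda\tau}\Phi(ze^{-\tau},\delta,\lambda)\,d\tau=\Gamma(s)\Phi(z,s+\delta,\lambda).$$

This follows by termwise integration if $|z|<1$ or $z=1$, and by continuation in $z$ otherwise.

By an *exponential polynomial* we mean a finite sum $\sum p_j(\tau)e^{-\lambda_j\tau}$ with polynomials $p_j$ and $\Re(\lambda_j)>0$. Let $\mathcal F$ be the space of meromorphic functions

$$(7)\qquad g(\tau)=\frac{G(\tau)}{\tau^n\,q(e^{-\tau})},$$

where $G$ is an exponential polynomial, $n\ge0$ is an integer, and $q$ is a polynomial with $q(0)\neq0$. We identify functions that agree almost everywhere.

**Lemma 2.1.** *Suppose that $\int_0^\infty|S(\tau)|\tau^\sigma d\tau<\infty$ for all large $\sigma$.*

(a) *If $S\in\mathcal F$, then $\int_0^\infty S(\tau)\tau^sd\tau$ is a Lerch sum.*

(b) *If $\int_0^\infty S(\tau)\tau^sd\tau$ and $\int_0^\infty e^{-h\tau}S(\tau)\tau^sd\tau$ are Lerch sums for some $h>0$, then $S\in\mathcal F$.*

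*Proof.* (a) By (4), for $k=0,1,\dots$ the function $\Phi(w,-k,\lambda)$ is a polynomial of degree $k+1$ in $1/(1-w)$ without constant term. Expanding $1/q$ in partial fractions therefore makes $S$ a linear combination of functions

$$(8)\qquad \tau^ae^{-\lambda\tau}\Phi(ze^{-\tau},\delta,\lambda)\qquad(a\in\mathbf Z).$$

Being locally integrable, $S$ has no pole on $(0,\infty)$. So we may integrate over $\mathcal C$ and apply (6).

(b) By (6), we have $\int_0^\infty S\tau^sd\tau=\int_{\mathcal C}g\tau^sd\tau$ for a linear combination $g$ of functions (8). Put $s=\sigma+i\eta$ with $\sigma$ large, multiply by $\tau_0^{-i\eta}e^{-\varepsilon\eta^2}$, and integrate over real $\eta$. This replaces $\tau^s$ on both sides with

$$\sqrt{\pi/\varepsilon}\;\tau^\sigma\exp\Big(-\frac{\ln^2(\tau/\tau_0)}{4\varepsilon}\Big).$$

If $\tau_0>0$ is not the center of a detour, shrink the detours until $\Re\ln^2(\tau/\tau_0)>0$ on them. Letting $\varepsilon\to0$ gives $S(\tau_0)=g(\tau_0)$ at every such Lebesgue point of $S$.

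Hence for large $\tau$ there is an absolutely convergent expansion $S=\sum\gamma_a(\nu)\tau^ae^{-\nu\tau}$. Here $a$ takes finitely many values, and $\nu$ runs over finitely many disjoint progressions $\lambda,\lambda+1,\dots$. The coefficients are unique, because a nonzero finite trigonometric sum does not tend to $0$. The same applies to $e^{-h\tau}S$. Comparing the two expansions for fixed $a$ and $\lambda$, we get, for all large integers $k$,

$$\gamma_a(\lambda+k)=\sum_zz^kf_z(\lambda+k)=\sum_zz^k\tilde f_z(\lambda+k+h).$$

The sums are over finitely many $z\ne0$, and $f_z(\nu)$ and $\tilde f_z(\nu)$ are finite linear combinations of complex powers of $\nu$.

Expand each difference $f_z(\lambda+k)-\tilde f_z(\lambda+k+h)$ in descending complex powers of $k$. If the expansions are not all zero, keep the $z$ of largest modulus with a nonzero expansion, and then the exponents of largest real part. We obtain a nontrivial finite combination of distinct sequences $\omega^kk^{i\theta}$, with $|\omega|=1$ and $\theta$ real, that tends to $0$. This is impossible, since these sequences are orthonormal for the mean $\lim_N(\ln N)^{-1}\sum_{k\le N}(\cdot)/k$.

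Thus $f_z(\nu)=\tilde f_z(\nu+h)$. In particular $f_z$ is holomorphic at $\nu=0$, and so it is a polynomial. Therefore $\sum_k\gamma_a(\lambda+k)w^k$ is rational in $w$, and $g$ agrees with an element of $\mathcal F$ for large $\tau$. Continuation along $\mathcal C$ finishes the proof. □

**Lemma 2.2.** *If $q$ in (7) has the least possible degree, then every root of $q$ equals $e^{-\tau}$ for some pole $\tau$ of $g$.*

*Proof.* Write $G=\sum\tau^ae^{-\lambda\tau}p_{a,\lambda}(e^{-\tau})$, with polynomials $p_{a,\lambda}$ and with the $\lambda$ distinct modulo $\mathbf Z$. Suppose that $q(e^{-\tau_0})=0$ and that no point $\tau_0+2\pi ik$ is a pole. Then $G$ vanishes at all these points. The sequences $(\tau_0+2\pi ik)^ae^{-2\pi i\lambda k}$ are linearly independent, so every $p_{a,\lambda}$ vanishes at $e^{-\tau_0}$. A factor of $q$ then cancels, a contradiction. □

## 3. Multiple Integrals

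We use the notation

$$t=x_1\cdots x_m,\qquad\xi_i=-\ln x_i,\qquad\tau=-\ln t=\xi_1+\cdots+\xi_m,\qquad\mathbf 1=(1,\dots,1),$$

and $T_c=\{\mathbf u\in\mathbf C^m:\Re(u_i)>c\text{ for all }i\}$. When $m=2$ we write $(x,y)$ and $(u,v)$. A *kernel* is a measurable complex function $K$ on $(0,1)^m$ such that

$$(9)\qquad\int_{[0,1]^m}|K|\,t^{c-1}\tau^\sigma dx<\infty$$

for some real $c$ and $\sigma$. Then (1) converges absolutely for $\mathbf u\in T_c$ and $\Re(s)\ge\sigma$. By Fubini's theorem,

$$(10)\qquad I_K(s,\mathbf u)=\int_0^\infty S_K(\tau,\mathbf u)\tau^sd\tau,\qquad S_K(\tau,\mathbf u)=\int_{\xi_1+\cdots+\xi_m=\tau}Ke^{-\mathbf u\cdot\xi}\,d\xi_1\cdots d\xi_{m-1}.$$

The *slice* $S_K$ satisfies $S_K(\tau,\mathbf u+p\mathbf 1)=e^{-p\tau}S_K(\tau,\mathbf u)$.

We call a kernel $E$ *basic* if it satisfies (9) with $\sigma=0$ and its *Mellin transform* $R(\mathbf u)=I_E(0,\mathbf u)$ is rational on $T_c$. Note that $R$ is the Laplace transform of $E$ in the variables $\xi$. The next lemma describes the possible denominators. They are hyperbolic polynomials in the sense of Gårding [7].

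**Lemma 3.1.** (a) *If $R=N/H$ is the transform of a basic kernel, in lowest terms, then $H$ has no zero in $T_c$.*

(b) *Let $H$ be any polynomial with no zero in $T_c$. Then its homogeneous part $L$ of top degree has no zero in $T_0$. For every polynomial $N$ and every integer $k\ge\deg N+2$, the function $N/(H\,u_1^k\cdots u_m^k)$ is the transform of a basic kernel.*

*Proof.* Part (a) holds because $R$ is holomorphic on $T_c$, while coprime polynomials do not vanish together on a hypersurface.

For (b), we may assume $c\ge0$. Hurwitz's theorem, applied to $\rho^{-\deg H}H(\rho\mathbf u)$ as $\rho\to\infty$, gives the first claim. For $\mathbf u\in T_{c+1}$ we have $H(\mathbf u+p\mathbf 1)=L(\mathbf 1)\prod(p-p_j)$ with $\Re(p_j)\le-1$, so $|H(\mathbf u)|\ge|L(\mathbf 1)|$. The given function is therefore $O(|u_1\cdots u_m|^{-2})$ on $T_{c+1}$, and Laplace inversion produces the kernel. □

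**Theorem 3.1.** *Let $E$ be basic with transform $R$, and let $\mathbf u\in T_c$ and $z\in\mathbf C-(1,\infty)$. Then $S_E(\cdot,\mathbf u)$ is an exponential polynomial, and*

$$(11)\qquad\int_{[0,1]^m}\frac{E(x)\,x_1^{u_1-1}\cdots x_m^{u_m-1}}{1-zt}\,\tau^s\,dx=-\Gamma(s+1)\sum\operatorname{Res}_\lambda\big[R(\mathbf u-\lambda\mathbf 1)\,\Phi(z,s+1,\lambda)\big].$$

*The sum is over the poles of $R(\mathbf u-\lambda\mathbf 1)$, all of which have $\Re(\lambda)>0$. The formula holds on every open right half-plane in $s$ where the integral converges absolutely, with removable singularities filled in by continuity.*

*Proof.* By (10), $R(\mathbf u+p\mathbf 1)=\int_0^\infty e^{-p\tau}S_E(\tau,\mathbf u)d\tau$ for $\Re(p)\ge0$. This rational function of $p$ has no pole there and tends to $0$ as $p\to+\infty$. By uniqueness of the Laplace transform,

$$(12)\qquad S_E(\tau,\mathbf u)=-\frac1{2\pi i}\oint R(\mathbf u-\lambda\mathbf 1)e^{-\lambda\tau}d\lambda,$$

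where the contour surrounds the poles and lies in $\Re(\lambda)>0$. Multiply by $\tau^s/(1-ze^{-\tau})$, integrate, and use (3). This proves (11) for $\Re(s)>0$, and analytic continuation does the rest. □

**Example 3.1.** For $E=1$ we have $R=1/(u_1\cdots u_m)$, and (11) is Zlobin's formula [20, Theorem 5], which for $m=2$ is (2). For $E=1-x$ we have $R=1/(u(u+1)v)$, and setting $u=v$ gives [9, Theorem 4.1].

**Example 3.2.** For $\kappa\ge0$, the Bessel function $J_0(2\sqrt{\kappa\ln x\ln y})$ is bounded. Termwise integration shows that its transform is $1/(uv+\kappa)$. Put $\lambda_\pm=\frac12\big(u+v\pm\sqrt{(u-v)^2-4\kappa}\big)$. Then for $u,v>0$,

$$(13)\qquad\int_0^1\!\!\int_0^1\frac{x^{u-1}y^{v-1}J_0(2\sqrt{\kappa\ln x\ln y})}{1-xyz}(-\ln xy)^sdxdy=\Gamma(s+1)\frac{\Phi(z,s+1,\lambda_-)-\Phi(z,s+1,\lambda_+)}{\lambda_+-\lambda_-},$$

where $\Re(s)>-2$, or $\Re(s)>-1$ if $z=1$. The case $\kappa=0$ is (2). Taking $u=3/2$, $v=1/2$ and $\kappa=1/4$ gives a double pole at $\lambda=1$, and $z=s=1$ then yields

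$$\int_0^1\!\!\int_0^1\sqrt{\frac xy}\;\frac{J_0(\sqrt{\ln x\ln y})}{1-xy}(-\ln xy)\,dxdy=2\zeta(3).$$

**Example 3.3.** Let $m=3$ and $D=\tau^2-2(\xi_1^2+\xi_2^2+\xi_3^2)$. Put $E=1/(\pi\sqrt D)$ where $D>0$, and $E=0$ elsewhere. After a linear change of variables, this is the classical fundamental solution of the wave equation in the plane, and $R=1/(u_1u_2+u_1u_3+u_2u_3)$. So (11) equals one third of the right side of (13), with $\lambda_\pm$ the critical points of $(\lambda-u_1)(\lambda-u_2)(\lambda-u_3)$.

We now construct a family of basic kernels on the square. For $\vartheta_0,\dots,\vartheta_k$ not all equal, the *B-spline* $M(\,\cdot\mid\vartheta_0,\dots,\vartheta_k)$ is the probability density of $\sum p_j\vartheta_j$, where $p$ is uniformly distributed on the simplex $p_j\ge0$, $\sum p_j=1$. It is piecewise polynomial and at most $k/(\max\vartheta_j-\min\vartheta_j)$ (see [5]).

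Take numbers $\theta_1,\dots,\theta_d\in[0,1]$ and a complex $d\times d$ matrix $C$. Let $\|C\|$ be its largest absolute row sum. Let $C_0$ be obtained from $C$ by replacing $C_{ij}$ with $0$ whenever $\theta_i\ne\theta_j$. Put $\Lambda=\operatorname{diag}(\ell_1,\dots,\ell_d)$, where $\ell_i=\theta_iu+(1-\theta_i)v$. Define the matrix $\mathbf E(x,y)$ by

$$(14)\qquad\mathbf E_{ij}=\sum_{k=1}^\infty\frac{(-\ln xy)^{k-1}}{k!}\sum C_{i_0i_1}\cdots C_{i_{k-1}i_k}\,M\Big(\frac{\ln x}{\ln xy}\,\Big|\,\theta_{i_0},\dots,\theta_{i_k}\Big).$$

The inner sum is over the paths $i=i_0,i_1,\dots,i_k=j$ along which $\theta$ is not constant.

**Theorem 3.2.** *Let $\Re(u),\Re(v)>\|C\|$. Assume $\Re(s)>-2$ and $z\notin[1,\infty)$, or $\Re(s)>-1$ and $z=1$. Then*

$$(15)\qquad\int_0^1\!\!\int_0^1\frac{\mathbf E(x,y)\,x^{u-1}y^{v-1}}{1-xyz}(-\ln xy)^sdxdy=\Gamma(s+1)\big[\Phi(z,s+1,\Lambda-C)-\Phi(z,s+1,\Lambda-C_0)\big],$$

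*where $\Phi$ of a matrix is defined by Cauchy's integral formula.*

*Proof.* If $\Delta$ is the least nonzero difference of two $\theta_i$, the $k$th term of (14) is at most $\|C\|^k\tau^{k-1}/(\Delta(k-1)!)$ in modulus. So $\mathbf E=O(e^{\|C\|\tau})$, and the integral converges absolutely. Next,

$$\frac1{\ell_{i_0}\cdots\ell_{i_k}}=\int_{(0,\infty)^{k+1}}e^{-u\xi_1-v\xi_2}\,dr,\qquad\xi_1=\sum_j\theta_{i_j}r_j,\quad\xi_2=\sum_j(1-\theta_{i_j})r_j.$$

Substitute $r=\tau p$, with $p$ in the simplex. If $\theta$ is not constant along the path, the image of $dr$ in the $\xi$-plane has density $\tau^{k-1}M(\xi_1/\tau\mid\theta_{i_0},\dots,\theta_{i_k})/k!$. Otherwise it is a measure on a ray. Summing the Neumann series, we find that the transform of $\mathbf E$ is

$$(16)\qquad(\Lambda-C)^{-1}-(\Lambda-C_0)^{-1}.$$

Subtracting $\lambda$ from both $u$ and $v$ subtracts $\lambda I$ from $\Lambda$. The eigenvalues of $\Lambda-C$ and $\Lambda-C_0$ have positive real parts, by Gershgorin's theorem. Hence (11) gives (15). □

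Formula (2) is the $(1,2)$ entry of (15) with $\theta=(1,0)$ and $C=\left(\begin{smallmatrix}0&1\\0&0\end{smallmatrix}\right)$.

## 4. The Converse Theorem

The key fact is that the poles of a slice cannot move with $\mathbf u$. A set is *non-null* if it has positive outer Lebesgue measure.

**Lemma 4.1.** *Let $K$ be a kernel and let $U\subset(c,\infty)^m$ be non-null. Suppose that for each $\mathbf u\in U$ the slice $S_K(\cdot,\mathbf u)$ agrees almost everywhere with a function $g_{\mathbf u}$ meromorphic on $\mathbf C$. Then there is $\mathbf u_0\in U$ such that every pole of every $g_{\mathbf u}$ is a pole of $g_{\mathbf u_0}$.*

*Proof.* Let $D$ run over the connected finite unions of open discs, with rational centers and radii, that meet $(0,\infty)$. For a positive integer $N$, put

$$U_{D,N}=\{\mathbf u\in U:|\mathbf u|\le N,\ |g_{\mathbf u}|\le N\text{ on }D\}.$$

We claim that if $V=U_{D,N}$ is non-null, then for every $\mathbf u^*\in U$ the function $g_{\mathbf u^*}$ has no pole in $D$.

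Take a ball $B$ containing $\overline V$ and $\mathbf u^*$. The Remez inequality of Brudnyi and Ganzburg [4] states that

$$\sup_B|P|\le A^k\sup_{\overline V}|P|,\qquad A=4m\operatorname{vol}(B)/\operatorname{vol}(\overline V),$$

for real polynomials $P$ of degree at most $k$. In the dual of this polynomial space, consider the absolutely convex hull of the evaluations at points of $V$. By the Hahn–Banach theorem, its closure contains $A^{-k}$ times the evaluation at $\mathbf u^*$. The hull is a neighborhood of $0$, so it contains half of that functional. Thus there is a finitely supported signed measure $\mu_k$ on $V$, of total variation at most $2A^k$, with $\int P\,d\mu_k=P(\mathbf u^*)$ whenever $\deg P\le k$.

Put $f_k=\int g_{\mathbf u}\,d\mu_k(\mathbf u)$. It is holomorphic on $D$ and bounded there by $2NA^k$. Fix a compact interval $J\subset D\cap(0,\infty)$. For $\tau\in J$ and $\mathbf u\in B$, the Taylor polynomial of degree $k\geq1$ of $e^{-\mathbf u\cdot\xi}$ in $\mathbf u$ has error at most $A_1^k/k!$. Since $K$ is integrable over the region $\tau\in J$, formula (10) gives

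$$\|f_k-g_{\mathbf u^*}\|_{L^1(J)}\le A_2^k/k!,$$

with $A_1$ and $A_2$ independent of $k$.

If $f$ is holomorphic and $|f|\le1$ on $D$, then Cauchy's estimate bounds $f'$ on $J$, whence

$$\sup_J|f|^2\le|J|^{-1}\int_J|f|^2+2\int_J|ff'|=O(\|f\|_{L^1(J)}).$$

By the two-constants theorem, for each compact $D'\subset D$ there are therefore $A_3$ and $0<\epsilon<1$ such that all bounded holomorphic $f$ on $D$ satisfy

$$\sup_{D'}|f|\le A_3\,\|f\|_{L^1(J)}^{\epsilon}\,\sup_D|f|^{1-\epsilon}.$$

For $f=f_{k+1}-f_k$ the right side is at most $A_4^k/(k!)^\epsilon$. So $f_k$ converges locally uniformly on $D$ to a holomorphic function, which equals $g_{\mathbf u^*}$ on $J$. This proves the claim.

There are only countably many sets $U_{D,N}$. Choose $\mathbf u_0\in U$ outside all those that are null. If $\tau_1$ is not a pole of $g_{\mathbf u_0}$, then $\mathbf u_0\in U_{D,N}$ for some $N$ and some $D$ containing $\tau_1$. That set is non-null, so no $g_{\mathbf u}$ has a pole at $\tau_1$. □

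**Theorem 4.1.** *For a kernel $K$ satisfying (9), the following are equivalent.*

(i) *$I_K(\cdot,\mathbf u)$ is a Lerch sum for all $\mathbf u$ in a subset of $(c,\infty)^m$ of positive measure.*

(ii) *$I_K(\cdot,\mathbf u)$ is a Lerch sum for all $\mathbf u\in T_c$.*

(iii) *There are an integer $n\ge0$ and a polynomial $q$ with $q(0)\ne0$ such that $E=\tau^nq(t)K$ is basic.*

*Proof.* Assume (iii). Multiplication by $\tau$ acts on transforms as $-\sum\partial/\partial u_i$, so we may suppose $n\ge\sigma$. Then the transform of $E$ converges absolutely, and is rational, on all of $T_c$. Theorem 3.1 gives $S_K(\cdot,\mathbf u)\in\mathcal F$, and Lemma 2.1(a) gives (ii). Clearly (ii) implies (i).

Now assume (i) on a set $U$, which we may take compact. The points $\mathbf u\in U$ such that $\mathbf u+h\mathbf 1\notin U$ for all $h>0$ form a Borel set that meets each line parallel to $\mathbf 1$ at most once. This set is null, and we discard it. At the remaining points, Lemma 2.1(b) shows that $S_K(\cdot,\mathbf u)\in\mathcal F$.

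Write these slices in the form (7), with $n\ge\sigma$ and with $q=q_{\mathbf u}$ monic of least degree. By Lemmas 4.1 and 2.2, all roots of all the $q_{\mathbf u}$ lie in one finite set, consisting of $1$ and the roots of $q_{\mathbf u_0}$. So only countably many polynomials $q_{\mathbf u}$ occur. Passing to a non-null subset of $U$, we may assume that $q$ and $n$ do not depend on $\mathbf u$. We may also assume that each numerator $G_{\mathbf u}$ satisfies a homogeneous linear differential equation with constant coefficients of a fixed order $d$.

Put $E=\tau^nq(t)K$. Its transform $R$ is holomorphic on $T_c$, and $S_E(\cdot,\mathbf u)=G_{\mathbf u}$ for $\mathbf u\in U$. It remains to show that $R$ is rational.

Let $e_k(\mathbf u)=G_{\mathbf u}^{(k)}(0)$. Suppose that a finitely supported measure $\mu$ on $U$ annihilates the polynomials of degree at most $k$. Then $\int e^{-\mathbf u\cdot\xi}d\mu(\mathbf u)=O(\tau^{k+1})$ for $\tau\le1$. As $E$ is integrable over that region,

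$$\int_0^1\tau^{-k-1}\Big|\int G_{\mathbf u}(\tau)\,d\mu(\mathbf u)\Big|\,d\tau<\infty.$$

The inner integral is an entire function of $\tau$, so it vanishes to order at least $k+1$ at $0$. In particular $\int e_k\,d\mu=0$. By linear algebra, $e_k$ is the restriction to $U$ of a polynomial, which we again call $e_k$.

For $\mathbf u\in U$, the differential equation shows that the matrix $(e_{i+j}(\mathbf u))_{i\ge0,\ 0\le j\le d}$ has rank at most $d$. Its minors of order $d+1$ are polynomials vanishing on a non-null set, so they are zero. Hence there are polynomials $h_0(\mathbf u),\dots,h_d(\mathbf u)$, not all zero, with $\sum_jh_je_{i+j}=0$ for all $i\ge0$. For $\mathbf u\in U$ and large $p$ we have $R(\mathbf u+p\mathbf 1)=\sum_ke_k(\mathbf u)p^{-k-1}$, and therefore

$$R(\mathbf u+p\mathbf 1)\sum_{j=0}^dh_j(\mathbf u)p^j=\sum_{0\le k<j\le d}h_j(\mathbf u)e_k(\mathbf u)p^{j-k-1}.$$

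By analyticity in $p$ this holds for all $p\ge0$. Since $U$ is non-null, it then holds for all $\mathbf u\in T_c$. Fixing a value of $p$ for which $\sum h_jp^j$ is not the zero polynomial, we conclude that $R$ is rational. □

We call a kernel with these properties a *Lerch kernel*.

## 5. Double Integrals and Hadjicostas's Formula

**Theorem 5.1.** *Every basic kernel on the square is a linear combination of the entries of a matrix (14). Consequently, a kernel on the square is a Lerch kernel if and only if it is such a combination divided by $(-\ln xy)^nq(xy)$, with $n$ and $q$ as in Theorem 4.1.*

*Proof.* Let $E\ne0$ be basic, with transform $R=N/H$ in lowest terms. Take $c\ge1$. Then $R$ is bounded on $T_c$, and $R(u,u)\to0$ as $u\to+\infty$. By Lemma 3.1, the top-degree part $L$ of $H$ has no zero in $T_0$. After scaling $H$, it therefore factors as

$$L=\ell_1^{r_1}\cdots\ell_b^{r_b},\qquad\ell_j=\theta_ju+(1-\theta_j)v,$$

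with distinct $\theta_j\in[0,1]$.

*Step 1: $H/L$ and $N/L$ are bounded on $T_c$.* Put $w=u-v$, so that $\ell_j=v+\theta_jw$. The polynomial $H(v+w,v)$ is monic in $v$. For large $w$ its roots are Puiseux series, and $r_j$ of them are $-\theta_jw+o(w)$. Suppose that one of them is

$$v=-\theta_jw+\gamma w^\rho+o(w^\rho),\qquad\gamma\ne0,\quad0<\rho<1.$$

As $\arg w$ runs through $\pi/2+\pi\mathbf Z$, the argument of $\gamma w^\rho$ moves in steps $\pi\rho<\pi$. So $\Re(\gamma w^\rho)>0$ on one of these rays. Along that ray $\Re(u)=\Re(v)\to+\infty$, and $H$ has a zero in $T_c$, a contradiction.

Hence $H$ is a product of factors $\ell_j+O(1)$, with $r_j$ factors for each $j$. This also holds for bounded $w$, where the roots are bounded. Since $|\ell_j|\ge1$ on $T_c$, the quotient $H/L$ is bounded, and so is $N/L=RH/L$.

*Step 2: if $F$ is a polynomial and $F/L$ is bounded on $T_c$, then $F/L$ is a polynomial in $1/\ell_1,\dots,1/\ell_b$.* The dilations by $1,2,3,\dots$ map $T_c$ into itself. Solving a Vandermonde system, we see that each homogeneous part of $F$ satisfies the hypothesis. So let $F\ne0$ be homogeneous of degree $\deg L-k$, where necessarily $k\ge0$.

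On the line $(u,v)=(2c+i(1-\theta_j)\eta,\ 2c-i\theta_j\eta)$, $\eta\in\mathbf R$, the form $\ell_j$ is constant, and every linear form not proportional to it grows like $|\eta|$. Boundedness thus forces $\ell_j$ to divide $F$ at least $r_j-k$ times. So $F/L=F_1/(\ell_1\cdots\ell_b)^k$ for a form $F_1$ of degree $k(b-1)$. If $k=0$, this is a constant. Otherwise factor $F_1$ into $k$ forms of degree $b-1$. By partial fractions, each of these divided by $\ell_1\cdots\ell_b$ is a linear combination of the $1/\ell_j$.

*Step 3: construction of the matrix.* Let $\mathcal A$ be the set of all functions $\mathbf a^T(\Lambda-C)^{-1}\mathbf b$, with $\Lambda$ and $C$ as in Section 3 and constant vectors $\mathbf a,\mathbf b$. It contains each $1/\ell_j$, and direct sums show that it is a vector space. It is closed under products: the upper right block of the inverse of

$$\begin{pmatrix}\Lambda_1-C_1&-\mathbf b_1\mathbf a_2^T\\0&\Lambda_2-C_2\end{pmatrix}$$

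is $(\Lambda_1-C_1)^{-1}\mathbf b_1\mathbf a_2^T(\Lambda_2-C_2)^{-1}$. Replacing $C$ with $C+\mathbf b\mathbf a^T$ turns $f\in\mathcal A$ into $f/(1-f)$, by the Sherman–Morrison formula.

By Steps 1 and 2, $H/L=1-f$ and $N/L=g$, where $f$ and $g$ are polynomials in the $1/\ell_j$. Letting $u=v\to+\infty$ shows that they have no constant terms, so they lie in $\mathcal A$. Hence $R=g+g\,f/(1-f)$ equals some $\mathbf a^T(\Lambda-C)^{-1}\mathbf b$.

By (16), the function $E-\mathbf a^T\mathbf E\mathbf b$ has transform $\mathbf a^T(\Lambda-C_0)^{-1}\mathbf b$. By the proof of Theorem 3.2, this is also the transform of a measure carried by finitely many rays. Uniqueness of the Laplace transform gives $E=\mathbf a^T\mathbf E\mathbf b$ almost everywhere. The second assertion now follows from Theorem 4.1. □

**Remark.** The analog of Theorem 5.1 fails for $m=3$. The top-degree part of $\det(\Lambda-C)$ is a product of linear forms, whereas the denominator in Example 3.3 is an irreducible quadratic form.

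The gain of a larger half-plane in [9, Theorem 4.1] is an instance of the following rule, in which $\deg R=\deg N-\deg H$.

**Theorem 5.2.** *Let $m=2$ and $E\ne0$ in Theorem 3.1. If $z\ne1$, the integral in (11) converges absolutely exactly when $\Re(s)>\deg R$. If $z=1$, it does so exactly when $\Re(s)>\deg R+1$. Formula (11) holds throughout these half-planes.*

*Proof.* By Theorem 5.1, $E=\sum_{k\ge1}\tau^{k-1}E_k(\xi_1/\tau)$ with $|E_k|\le A^k/(k-1)!$ for some $A$. The transform of the $k$th term is homogeneous of degree $-k-1$. Let $k$ be the least index with $E_k\ne0$. Dilating $(u,v)$ to infinity shows that $\deg R=-k-1$. As $\tau\to0$, the integral of $|E|$ over the segment $\xi_1+\xi_2=\tau$ is asymptotic to $\tau^k\int_0^1|E_k|$. The region $\tau\ge1$ converges for every $s$, by (9). The theorem follows. □

**Example 5.1.** The two kernels on the square in Example 3.1 have $\deg R=-2$ and $-3$, which gives the half-planes in [9]. For $E=1-J_0(2\sqrt{\ln x\ln y})$ we have $R=1/(uv(uv+1))$, of degree $-4$. So for $\Re(s)>-3$,

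$$\int_0^1\!\!\int_0^1\frac{1-J_0(2\sqrt{\ln x\ln y})}{1-xy}(-\ln xy)^sdxdy=\Gamma(s+2)\zeta(s+2)-\Gamma(s+1)\frac{\zeta(s+1,1-i)-\zeta(s+1,1+i)}{2i}.$$

At $s=-1$ the value is $\gamma+\arg\Gamma(1+i)$, where $\gamma$ is Euler's constant.

## 6. Algebraic and Rational Kernels

**Theorem 6.1.** *Let $K$ be a kernel that is real-analytic on $(0,1)^m$ and algebraic over $\mathbf C(x_1,\dots,x_m)$. Then $K$ is a Lerch kernel if and only if $K=P(x)/q(t)$, where $q$ is a polynomial and $P$ is a finite linear combination of monomials with rational exponents.*

*Proof.* Monomials are basic, and powers of $t$ can be moved from $q$ to $P$. So the condition is sufficient.

Conversely, let $\tau^nF$ be basic with transform $R=N/H$, where $F=q(t)K$. Fix $i$. We use a counting argument of Lipshitz [14]. There are $\binom{r+m+1}{m+1}$ expressions $\partial_{\mathbf u}^\alpha(u_i^kR)$ with $|\alpha|+k\le r$. After multiplication by $H^{r+1}$ they are polynomials of degree $O(r)$, so they lie in a space of dimension $O(r^m)$. For large $r$ they are linearly dependent. Inverting the Laplace transform, we find that on the open orthant $\tau^nF$ is annihilated by a nonzero operator $\sum_kp_k(\xi)(\partial/\partial\xi_i)^k$ with polynomial coefficients.

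Fix the other variables outside a null set, so that neither this operator nor the algebraic equation of $F$ becomes trivial. Then $F$ is algebraic in $x_i$. As a function of $\xi_i$, it continues analytically along every path that avoids a certain finite set $\Sigma$.

Suppose that continuation in $x_i$ along some path ends at a pole or branch point in $\mathbf C-\{0\}$. We may assume that the path avoids $e^{-\Sigma}$ before its end. Take a loop at its starting point that winds once around $0$ and avoids $e^{-\Sigma}$. Some power of the loop returns $F$ to itself. Running through that power repeatedly before the path, we reach infinitely many distinct singular points in the $\xi_i$-plane. This contradicts the finiteness of $\Sigma$.

So $F$ is a Laurent polynomial in a root of $x_i$. It is therefore annihilated by $\prod_{|k|\le M^2}(\partial/\partial\xi_i+k/M)$ for some positive integer $M$. One value of $M$ works for a non-null set of the other variables, and hence everywhere, by analyticity. Doing this for each $i$ shows that $F$ has the form required of $P$. □

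Integrals of Beukers's type involve only integer exponents. For them the answer is different.

**Theorem 6.2.** *Let $K=P(x,y)/Q(x,y)$ be in lowest terms, and suppose that $Q$ has no zero in $(0,1]^2$ except possibly $(1,1)$. Then $I_K(\cdot,(u,v))$ is a Lerch sum for all sufficiently large integers $u,v$ if and only if each irreducible factor of $Q$ divides $xy$, or some $1-zxy$, or the numerator of some*

$$(17)\qquad(1-x)^n-z\,x^n(1-y)^n(xy)^k\qquad(z\ne0,\ n\ge1,\ k\in\mathbf Z).$$

*Proof.* By Łojasiewicz's inequality, $K=O\big((t(1-t))^{-M}\big)$ for some $M$, so $K$ is a kernel. Its slice

$$S_K=t^v\int_t^1x^{u-v-1}K(x,t/x)\,dx$$

is real-analytic for $\tau>0$, and tends to $0$ with $t$ when $u$ and $v$ are large.

Let $\mathbf A$ be the field of algebraic functions of $t$, realized as convergent Puiseux series at $t=0^+$. Regard $K(x,t/x)$ as an element of $\mathbf A(x)$. Its nonzero poles $\alpha$ give generic points $(\alpha,t/\alpha)$ of the components of the curve $Q=0$. Every component arises in this way, except the axes and the hyperbolas $1-zxy=0$. By hypothesis $\alpha\notin[t,1]$. Put

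$$\beta=\frac{1-\alpha}{t-\alpha},\qquad\text{so that}\qquad\alpha=\frac{1-\beta t}{1-\beta},\qquad\int_t^1\frac{dx}{x-\alpha}=\ln\beta.$$

The expression (17) vanishes at $(\alpha,t/\alpha)$ exactly when $(-\beta)^n=zt^k$. So the condition on $Q$ says that *every $\beta$ is a constant times a rational power of $t$.*

Suppose that this holds. Then all the $\alpha$ lie in one field $\mathbf C(t^{1/N})$, and partial fractions give $S_K=A+B\tau$ with $A,B\in\mathbf C(t^{1/N})$. Since $S_K\to0$, both $A$ and $B$ vanish at $t=0$. Multiplying by conjugates, we can make their denominators polynomials in $t$ that do not vanish at $0$. Thus $S_K\in\mathcal F$, and Lemma 2.1(a) applies.

Conversely, suppose that the integrals are Lerch sums. Lemma 2.1(b), with $h=1$, shows that for every integer $j$ the integral $\int_t^1x^jK(x,t/x)dx$ is a finite sum

$$(18)\qquad\sum A_{a,\lambda}\,\tau^at^\lambda\qquad(A_{a,\lambda}\in\mathbf A,\ a\in\mathbf Z).$$

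Here we take the $\lambda$ from a set of representatives of $\mathbf C/\mathbf Q$ that contains $0$. Fix a nonzero pole $\alpha$. By Bézout's identity there is $P_1\in\mathbf A[x]$ such that $P_1(x)K(x,t/x)-1/(x-\alpha)$ is a polynomial in $x$. Integrating, we see that $\ln\beta$ also has the form (18).

Let $r$ be the leading exponent of $\beta$. Then $\ln\beta+r\tau$ is a convergent Puiseux series. The functions $\tau^at^\lambda$ are linearly independent over the field of such series. Indeed, for a suitable $N$ the shifts $\tau\to\tau+2\pi iNk$ fix the coefficients of a given relation, and we can argue as in Lemma 2.2. Comparing coefficients gives $\ln(\beta t^{-r})=A_{0,0}\in\mathbf A$.

A nonconstant algebraic function has a zero on its compact Riemann surface. Its logarithmic differential has a nonzero residue there, so its logarithm is not algebraic. Hence $\beta t^{-r}$ is constant. □

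**Example 6.1.** Take $n=1$ and $k=b-1\ge0$ in (17), and replace $z$ with $-z$, where now $z\notin(-\infty,0]$. For $u=v$, the slice of the reciprocal is $t^u(b\tau-\ln z)/(1-zt^b)$. So for $u>0$ and $\Re(s)>-1$,

$$\int_0^1\!\!\int_0^1\frac{(xy)^{u-1}(-\ln xy)^s\,dxdy}{1-x+zx(1-y)(xy)^{b-1}}=\frac{\Gamma(s+2)\Phi\big(z,s+2,\frac ub\big)-(\ln z)\,\Gamma(s+1)\Phi\big(z,s+1,\frac ub\big)}{b^{s+1}}.$$

For $b=1$ the denominator is, up to a change of variables, the one used by Rhin and Viola [16] for the dilogarithm. Taking $b=2$ and $z=u=s=1$ gives

$$\int_0^1\!\!\int_0^1\frac{-\ln xy}{(1-xy)(1-x+xy)}\,dxdy=\frac72\,\zeta(3).$$

**Remark.** By Theorem 6.1, the kernels in Example 6.1 are not Lerch kernels unless $z=b=1$. So the set of positive measure in Theorem 4.1 cannot be replaced by the set of integer points, even for rational $K$. We do not know the analog of Theorem 6.2 for $m\ge3$.
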